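\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\de}{{\mathrm d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\calS}{\mathscr{S}}
\newcommand{\minus}{\smallsetminus}
\newcommand{\schluss}{\hfill\ensuremath{\diamond}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
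\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Symbols of the annihilator of $f^s$]
{Periods, logarithmic forms, and the symbols of the annihilator of $f^s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walther asked whether the principal symbols of the differential operators
that annihilate $f^s$ always form a prime ideal. We show that they do not.
In dimension three, the smallest possible, a period computation shows that
the nilpotency index of the symbol ideal is unbounded. We also give
counterexamples that are hyperplane arrangements, of the smallest possible
rank four. For these the annihilator is generated by derivations, although
they are not tame and their Jacobian ideal is not of linear type.

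We settle two related problems as well. The Liouville complex need not be
exact, even for arrangements. The symbols of the logarithmic vector fields
of a Saito-holonomic, strongly Euler-homogeneous divisor need not generate
a Cohen--Macaulay ideal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R=\CC[x_1,\ldots,x_n]$, with homogeneous maximal ideal $\m$. Let $D$ be
the Weyl algebra of $R$, and let $S=\gr(D)=R[\xi_1,\ldots,\xi_n]$ be its
graded ring for the order filtration. For a non-constant $f\in R$ we write
$f_i=\del_i\bullet f$, and we denote by $\Der_0(f)$ the module of
derivations that kill $f$. This note compares three ideals of $S$:
\begin{enumerate}
\item the \emph{Liouville ideal} $\calL_f$, generated by the symbols of the
elements of $\Der_0(f)$;
\item the \emph{symbol ideal} $\calG_f=\gr(\ann_D(f^s))$;
\item the \emph{Rees ideal} $\calP_f$, the kernel of the $R$-algebra map
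$S\to R[\tau]$ with $\xi_i\mapsto \tau f_i$.
\end{enumerate}
One has $\calL_f\subseteq\calG_f\subseteq\calP_f$, and $\calP_f$ is prime.
Kashiwara's description of the characteristic variety of $D[s]\bullet f^s$
implies that $\calP_f$ is the radical of $\calG_f$, \cite{Kashiwara}. The
equality $\calL_f=\calP_f$ says that the Jacobian ideal $(f_1,\ldots,f_n)$
is of \emph{linear type}. The weaker equality $\calG_f=\calP_f$ says that
every homogeneous relation between the $f_i$ is the symbol of a differential
equation for $f^s$. When it holds, $\ann_D(f^s)$ is generated by lifts of
the equations of a blow-up.

Building on work of Calder\'on-Moreno and Narv\'aez-Macarro on free divisors
\cite{CN}, Walther proved that all three ideals agree if $f$ is tame,
Saito-holonomic and strongly Euler-homogeneous \cite{W}; these notions are
recalled in Section~\ref{sec-prelim}. He also examined one divisor that is
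not holonomic and one that is not tame. In both cases $\calG_f$ was still
prime, and he asked whether this is so for every $f$,
\cite[Question~5.9]{W}. The question was taken up by Bath and Dakin
\cite[Example~4.18]{BD}. Their formulas for the Hodge filtration, and the
extensions in \cite{Dakin1,Dakin2}, assume a version of primality with $s$
adjoined, which they call \emph{parametric primality}.

\subsubsection*{Surfaces and periods}

If $n\le 2$ then $\calG_f$ is always prime. For $n=3$ we show that no fixed
power of $\calP_f$ is always contained in $\calG_f$.

\begin{thm}\label{thm-surface}
Let $a\geq 2$ and $k=a^2+1$, and put
\[
f=x^k+y^k+wx^ay^{k-a}\in\CC[x,y,w].
\]
Then $f$ is tame and strongly Euler-homogeneous, but $\calG_f$ is not prime.
Moreover, $\calP_f^{\,e}\not\subseteq\calG_f$ for every positive integer
$e\le a/3$.
\end{thm}

The proof compares two numbers. The derivative $\del_w\bullet f$ satisfies a
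monic relation of degree $3a$ near $w=0$. An operator with this symbol would
give a Picard--Fuchs equation of the same order, and we show that every such
equation has order at least $k$.

\subsubsection*{Hyperplane arrangements}

The surfaces above have moduli along their singular locus, so one may still
hope for primality in the Saito-holonomic case. Arrangements are the main
examples of that case, and in rank at most three they are covered by
\cite{W}. Consider the \emph{bracelet}
\[
g_0=\prod_{1\le i\le 3}x_i(x_i+x_4)\prod_{1\le i<j\le 3}(x_i+x_j+x_4)
\]
from \cite[Example~5.3]{CDFV}. By \cite[Example~5.7]{W}, the annihilator of
$g_0^s$ needs a generator of order two, and $\calG_{g_0}$ is prime. One
further generic plane reverses both of these statements.

\begin{thm}\label{thm-arr}
Let $g=g_0\ell_1\cdots\ell_m$, where $m\geq 1$ and the $\ell_j$ are generic
linear forms on $\CC^4$. Then:
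\begin{enumerate}
\item $g$ is not tame, but $\ann_D(g^s)$ is generated by derivations;
\item $\calG_g=\calL_g$ and $\calP_g/\calG_g\cong S/\m S$.
\end{enumerate}
In particular, $\calG_g$ is not prime and $g$ is not parametrically prime.
\end{thm}

Both parts come from a single local cohomology class of logarithmic
one-forms. Its product with the Liouville form vanishes, which produces a
relation between the derivatives of $g$. Its relative de Rham differential
does not vanish, which prevents that relation from lifting to an operator.

\subsubsection*{The Liouville complex}

The method of \cite{W} rests on the \emph{Liouville complex} $C_f^\bullet$,
an instance of the approximation complexes of \cite{HSV}. It resolves
$S/\calL_f$ whenever $n\le 3$, and \cite[Remark~3.24]{W} leaves open whether
it does so for every $f$.

For Euler-homogeneous $f$, let $\tilde\calL_f$ be the ideal generated by the
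symbols of all logarithmic vector fields. It is Cohen--Macaulay under
Walther's three hypotheses, and \cite[Remark~3.21]{W} suggests that tameness
may be unnecessary for this. The analogue with one parameter for each
hyperplane of an arrangement can fail to be Cohen--Macaulay
\cite[Example~5.3]{CDFV}, but that is a different ideal. For related results
see \cite{DS}.

\begin{thm}\label{thm-complex}
\ 
\begin{enumerate}
\item $C_f^\bullet$ is not a resolution for
$f=x^5+y^5+w_1x^2y^3+w_2x^3y^2$ on $\CC^4$.
\item $C_f^\bullet$ is not a resolution for the arrangement
$f=g_0(x)g_0(x')$ on $\CC^4\times\CC^4$.
\item The cubic $f=\sum_{i=1}^2\sum_{j=1}^3u_iw_{ij}v_j$ on $\CC^{11}$ is
Saito-holonomic and strongly Euler-homogeneous, but $S/\tilde\calL_f$ is not
Cohen--Macaulay.
\end{enumerate}
\end{thm}

\subsubsection*{What is not proved}

A principal motivation for \cite{W} is the Strong Monodromy Conjecture. For
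arrangements it has now been proved by Davis and Yang \cite{DY} and by Wu
\cite{Wu}. Our results fall short of the general conjecture, and we prove no
new case of it. They answer the structural questions described above.

\section{Symbols and logarithmic forms}\label{sec-prelim}

\subsection{The three ideals}

\begin{lem}\label{lem-basic}
Let $f\in R$ be non-constant.
\begin{enumerate}
\item If $P\in\ann_D(f^s)$ then $P\bullet e^{-f}=0$.
\item $\calL_f\subseteq\calG_f\subseteq\calP_f$, and $\calP_f$ is the only
prime ideal between $\calL_f$ and $\calP_f$.
\item If $n\le 2$ then $\calL_f=\calG_f=\calP_f$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ have order $N$ and symbol $\sigma$. By the chain rule there are
$c_0,\ldots,c_N\in R$ with
$P\bullet\varphi(f)=\sum_jc_j\varphi^{(j)}(f)$ for every function $\varphi$
of one variable, and $c_N=\sigma(f_1,\ldots,f_n)$. The falling factorials in
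$s$ are linearly independent. Hence $P\bullet f^s=0$ forces all $c_j$ to
vanish. This proves (1) and the inclusion $\calG_f\subseteq\calP_f$. The
inclusion $\calL_f\subseteq\calG_f$ is clear.

Choose $i$ with $f_i\neq0$. The elements $f_i\xi_j-f_j\xi_i$ of $\calL_f$
generate $\calP_f$ once $f_i$ is inverted, and $f_i\notin\calP_f$. This
gives the rest of (2).

If $n=1$ then $\calL_f=0$. If $n=2$ then $\Der_0(f)$ is generated by one
derivation with coprime coefficients, and its symbol is irreducible. In both
cases $\calL_f$ is prime, so (3) follows from (2).
\end{proof}

\begin{rmk}\label{rmk-param}
Suppose that a derivation $\chi$ satisfies $\chi\bullet f=f$. Filter $D[s]$
by total order, with $s$ of order one. An operator of total order $N$ can be
written as $Q\cdot(s-\chi)+P$, with $Q$ of total order less than $N$ and
$P\in D$ of order at most $N$. It kills $f^s$ exactly if $P$ does. It
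follows that
\[
S[s]/\gr(\ann_{D[s]}(f^s))\cong S/\calG_f.
\]
A shift of $s$ does not affect symbols. So, for such $f$, the parametric
primality of \cite{BD} is the local primality of $\calG_f$.\schluss
\end{rmk}

\subsection{The complex}

Let $\Omega^p$ be the module of polynomial $p$-forms, and put
\[
Z^p=Z^p_f=\ker(\de f\wedge\colon\Omega^p\to\Omega^{p+1}),\qquad
\lambda=\sum_i\xi_i\,\de x_i.
\]
Up to the factor $1/f$, the Liouville complex of \cite{W} is
\[
C_f^\bullet\colon\quad 0\longrightarrow Z^1[\xi]
\xrightarrow{\ \lambda\wedge\ }Z^2[\xi]\longrightarrow\cdots
\xrightarrow{\ \lambda\wedge\ }Z^n[\xi]\longrightarrow 0.
\]
Write $\de x=\de x_1\wedge\cdots\wedge\de x_n$, and let $\iota_\theta$ be
contraction with $\theta$. The map $\theta\mapsto\iota_\theta\de x$
identifies $\Der_0(f)$ with $Z^{n-1}$. Hence $H^n(C_f^\bullet)=S/\calL_f$.
We call $C_f^\bullet$ a \emph{resolution} if it has no other cohomology.

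The logarithmic forms of K.~Saito \cite{Saito} are
\[
\Omega^p(\log f)=\{\omega\in\tfrac1f\Omega^p\mid
\de f\wedge\omega\in\Omega^{p+1}\}.
\]
Suppose that $f$ is reduced and homogeneous, and let $E=\sum x_i\del_i$.
Then $\Omega^\bullet(\log f)$ is stable under $\de$ and $\iota_E$. There is
an exact sequence
\begin{equation}\label{eq-split}
0\longrightarrow\tfrac1fZ^p\longrightarrow\Omega^p(\log f)
\xrightarrow{\ \de f\wedge\ }Z^{p+1}\longrightarrow0,
\end{equation}
split by $\alpha\mapsto\iota_E(\alpha)/(f\deg f)$. In particular,
$\frac1fZ^p=\frac{\de f}f\wedge\Omega^{p-1}(\log f)$.

A divisor is \emph{tame} if $\pdim\Omega^p(\log f)\le p$ in every stalk and
for every $p$. It is \emph{Saito-holonomic} if the leaves of its logarithmic
vector fields form a locally finite partition. It is \emph{strongly
Euler-homogeneous} if at each of its points there is a germ of a vector
field $\chi$ that vanishes at the point and satisfies $\chi\bullet f=f$. The
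last condition is automatic at smooth points of the divisor.

\begin{thm}[{\cite[Theorems~3.9 and~3.17]{W}}]\label{thm-W}
Wherever $f$ is tame, Saito-holonomic and strongly Euler-homogeneous,
$C_f^\bullet$ is a resolution and $\calL_f$ is locally prime.\qed
\end{thm}

This is proved in \cite{W} for analytic stalks, and it passes to algebraic
stalks by faithful flatness. We also use from \cite{W} that arrangements are
Saito-holonomic and strongly Euler-homogeneous, and that divisors in
dimension at most three, as well as cylinders over them, are tame.

\section{Periods and the symbol ideal}

\begin{ntn}
In this section $a\geq2$, $k=a^2+1$, $b=k-a$, and
\[
f=x^k+y^k+wx^ay^b.
\]
The symbols of $\del_x,\del_y,\del_w$ are denoted $\xi,\eta,\zeta$. We give
\emph{weight} $1$ to $x,y$, weight $-1$ to $\del_x,\del_y,\xi,\eta$, and
weight $0$ to $w,\del_w,\zeta$. Since $f$ is homogeneous for this weight,
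$\ann_D(f^s)$ is graded by it.

Let $\sigma\in S$ have weight zero and be homogeneous of degree $N$ in
$\xi,\eta,\zeta$. Then $\sigma|_{\xi=\eta=0}=c(w)\zeta^N$ for some
$c\in\CC[w]$. If $c(0)\neq0$, we call $\sigma$ \emph{monic of order $N$}.
A product of monic elements is monic.
\end{ntn}

\subsection{A lower bound for operators}

We use the expansion of a period at the Fermat point, a device that goes
back to Dwork.

\begin{lem}\label{lem-period}
Every monic element of $\calG_f$ has order at least $k$.
\end{lem}

\begin{proof}
Define a linear form $\Lambda$ on $\CC[x,y]$ by
\[
\Lambda(x^iy^j)=
\begin{cases}
\Gamma(\frac{i+1}k)\,\Gamma(\frac{j+1}k)&\text{if $i\equiv-a$ and
$j\equiv a$ modulo $k$},\\
0&\text{otherwise}.
\end{cases}
\]
For every polynomial $p$ we have
\begin{equation}\label{eq-stokes}
\Lambda(\del_x\bullet p-kx^{k-1}p)=0=\Lambda(\del_y\bullet p-ky^{k-1}p).
\end{equation}
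Indeed, take $p=x^iy^j$. For $i>0$ the first identity follows from
$i\,\Gamma(i/k)=k\,\Gamma(i/k+1)$. For $i=0$ it holds since
$k-1\not\equiv-a$. The second identity is checked in the same way, using
$k-1\not\equiv a$.

The space $\CC[x,y][[w]]\cdot e^{-x^k-y^k}$ is a $D$-module, and it contains
$e^{-f}$. Applying $\Lambda$ to each coefficient gives a map from this
module to $\CC[[w]]$. This map commutes with $w$ and $\del_w$. By
\eqref{eq-stokes}, it kills the images of $\del_x$ and $\del_y$. It sends
$e^{-f}$ to
\[
I(w)=\sum_{j\geq0}\frac{(-w)^j}{j!}\,\Lambda(x^{aj}y^{bj}).
\]
As $a$ is prime to $k$ and $b\equiv-a$, the coefficient of $w^j$ is nonzero
exactly if $j\equiv-1$ modulo $k$. Thus $I$ vanishes at $w=0$ to order
exactly $k-1$.

Now let $\sigma\in\calG_f$ be monic of order $N$, with
$\sigma|_{\xi=\eta=0}=c(w)\zeta^N$. Choose $P\in\ann_D(f^s)$ of weight zero
with symbol $\sigma$. Moving $\del_x$ and $\del_y$ to the left, write
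\[
P=Q+\del_xP_1+\del_yP_2,
\]
where $Q$ involves neither $\del_x$ nor $\del_y$. Since $Q$ has weight zero,
it lies in $\CC\langle w,\del_w\rangle$. It equals $c(w)\del_w^N$ plus terms
of lower order.

By Lemma~\ref{lem-basic} we have $P\bullet e^{-f}=0$, and so
$Q\bullet I=0$. But if $N\le k-1$ then $c(0)\neq0$ implies that
$Q\bullet I$ vanishes to order exactly $k-1-N$. Hence $N\geq k$.
\end{proof}

\subsection{An upper bound for relations}

\begin{lem}\label{lem-relation}
The ideal $\calP_f$ contains a monic element of order $3a$. If $a=2$, it
contains one of order $2$.
\end{lem}

\begin{proof}
Let $\sigma$ have weight zero and degree $r$ in $\xi,\eta,\zeta$.
Substituting the derivatives of $f$ for $\xi,\eta,\zeta$ gives a form of
degree $rk$ in $x,y$. Setting $(x,y)=(t,1)$ in this form gives a polynomial
$\rho(\sigma)\in\CC[w,t]$. The map $\rho$ is multiplicative, and
$\sigma\in\calP_f$ if and only if $\rho(\sigma)=0$. Put
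\begin{align*}
e_0&=(y\eta-bw\zeta)/k, & \rho(e_0)&=1,\\
e_1&=x\eta/k, & \rho(e_1)&=t+\tfrac bkw\,t^{a+1},\\
e_a&=\zeta, & \rho(e_a)&=t^a,\\
e_{k-1}&=y\xi/k, & \rho(e_{k-1})&=t^{k-1}+\tfrac akw\,t^{a-1},\\
e_k&=(x\xi-aw\zeta)/k, & \rho(e_k)&=t^k.
\end{align*}
All of these except $e_a$ lie in the ideal $(\xi,\eta,w)$.

Set $r=3a$ and $M=(a+1)k$. For $0\le i\le M$ we construct a product $\mu_i$
of $r$ of these elements such that
\begin{equation}\label{eq-mu}
\mu_i\in(\xi,\eta,w),\qquad \rho(\mu_i)\equiv t^i \bmod w,\qquad
\deg_t\rho(\mu_i)\le M.
\end{equation}
Write $i=uk+j$ with $0\le j\le a^2$.

If $i\le ak$, then $u\le a$. Write $j=va+h$ with $0\le h<a$ and
$0\le v\le a$, and let
\[
\mu_i=e_k^{\,u}\,e_a^{\,v}\,e_1^{\,h}\,e_0^{\,r-u-v-h}.
\]
The exponent of $e_0$ is positive, and $\deg_t\rho(\mu_i)=i+ah\le M$.

If $i>ak$, then $a\le u\le a+1$. Write $j=va-h$ with $0\le h<a$ and
$0\le v\le a$, and let
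\[
\mu_i=e_k^{\,u-h}\,e_{k-1}^{\,h}\,e_a^{\,v}\,e_0^{\,r-u-v}.
\]
The exponent of $e_0$ is positive since $u+v\le2a+1<3a$, and
$\deg_t\rho(\mu_i)=i$. This establishes \eqref{eq-mu}.

By Nakayama's lemma, the $\rho(\mu_i)$ span the polynomials of degree at
most $M$ in $t$ over the local ring $\CC[w]_{(w)}$. Now
$\rho(\zeta^r)=t^{3a^2}$ and $3a^2\le M$. So there are $c,c_i\in\CC[w]$ with
$c(0)\neq0$ such that
\[
\sigma=c\,\zeta^r-\sum_ic_i\mu_i
\]
satisfies $\rho(\sigma)=0$. By the first condition in \eqref{eq-mu},
$\sigma$ is monic.

If $a=2$, then $k=5$, and we can instead take $r=2$ and $M=10$. Each integer
$i$ with $0\le i\le10$ is a sum $p+q$ with $p\in\{0,1,4,5\}$ and
$q\in\{0,1,2,4,5\}$. Then $\mu_i=e_pe_q$ satisfies \eqref{eq-mu}, and we
conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-surface}]
At a critical point of $f$, the equation $\del_w\bullet f=0$ gives $xy=0$,
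and the other two derivatives then give $x=y=0$. The vector field
$(x\del_x+y\del_y)/k$ vanishes along this line and sends $f$ to $f$. So $f$
is strongly Euler-homogeneous. It is tame since $n=3$.

Let $\sigma\in\calP_f$ be monic of order $3a$. If $e\le a/3$ then $\sigma^e$
is monic of order $3ae\le a^2<k$. By Lemma~\ref{lem-period},
$\sigma^e\notin\calG_f$. In particular, $\calG_f\neq\calP_f$ when $a\geq3$.
When $a=2$, the same follows from the monic element of order $2<5$. By
Lemma~\ref{lem-basic}, $\calG_f$ is not prime.
\end{proof}

\begin{exa}
For $f=x^5+y^5+wx^2y^3$, the square of the monic quadric in $\calP_f$ has
order $4<5$. So here even $\calP_f^2$ is not contained in $\calG_f$.\schluss
\end{exa}

\section{Hyperplane arrangements}\label{sec-arr}

In this section $n=4$ and $U=\CC^4\minus\{0\}$. For an $R$-module $T$ we
identify $H^2_\m(T)$ with $H^1(U,T)$. The operators $\de$, $\iota_E$ and
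$\de x_i\wedge$ act on the local cohomology of modules of forms through
\v Cech cochains.

\subsection{Complexes with four terms}

The next lemma is the depth count that underlies the Acyclicity Lemma of
Peskine and Szpiro. It does not assume finite generation.

\begin{lem}\label{lem-chase}
Let $0\to T^1\to T^2\to T^3\to T^4\to0$ be a complex of $R$-modules whose
cohomology in degrees less than $4$ is $\m$-torsion. Assume that
$H^i_\m(T^1)=0$ for $i\le3$, and that $H^i_\m(T^p)=0$ for $i\le1$ and all
$p$. Then the complex is exact in degrees less than $4$, and
\[
H^0_\m(H^4(T^\bullet))\cong\ker\big(H^2_\m(T^2)\to H^2_\m(T^3)\big).
\]
\end{lem}

\begin{proof}
The first map is injective since $H^0_\m(T^1)=0$. Put $B=T^2/T^1$. Then
$H^i_\m(B)=H^i_\m(T^2)$ for $i\le2$. In particular $B$ has no $\m$-torsion,
so $B\to T^3$ is injective. Put $B'=T^3/B$. Then $H^0_\m(B')=0$, and
$H^1_\m(B')$ is the kernel in the statement. Therefore $B'\to T^4$ is
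injective, and $H^0_\m(T^4/B')\cong H^1_\m(B')$.
\end{proof}

We apply this to $C_g^\bullet$ and to a complex of $D$-modules that lifts
it. Comparing a logarithmic Spencer complex with its graded complex is the
technique used for free divisors in \cite{Calderon,CN}.

\begin{prp}\label{prp-criterion}
Let $g$ be a reduced central arrangement in $\CC^4$. Suppose that
$H^2_\m(Z^2_g)$ is one-dimensional, spanned by a class $\gamma$ with
$\de x_i\wedge\gamma=0$ in $H^2_\m(Z^3_g)$ for all $i$. Then:
\begin{enumerate}
\item $C_g^\bullet$ is a resolution, and $\calP_g/\calL_g\cong S/\m S$;
\item if $\de\gamma\neq0$ in $H^2_\m(Z^3_g)$, then
$\ann_D(g^s)=D\cdot\Der_0(g)$ and $\calG_g=\calL_g$.
\end{enumerate}
\end{prp}

\begin{proof}
The modules $Z^1=R\cdot\de g$ and $Z^4=\Omega^4$ are free. The modules $Z^2$
and $Z^3$ are kernels of maps of free modules, so they have depth at least
two.

Near a point of $U\cap\Var(g)$, the arrangement has rank at most three, and
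Theorem~\ref{thm-W} applies. At the other points of $U$ the form $\de g$
does not vanish, and $C_g^\bullet$ is locally a Koszul complex on three
independent linear forms in $\xi$. Hence, over $U$, the complex
$C_g^\bullet$ is a resolution and $\calL_g=\calP_g$. As $S/\calP_g$ is
torsion-free over $R$, it follows that
$\calP_g/\calL_g=H^0_\m(S/\calL_g)$. By Lemma~\ref{lem-chase},
$C_g^\bullet$ is a resolution and
\[
\calP_g/\calL_g\cong\ker\big(\lambda\wedge\colon H^2_\m(Z^2)[\xi]\to
H^2_\m(Z^3)[\xi]\big)=\CC[\xi]\cdot\gamma.
\]
This proves (1).

For (2), consider the complex of right $D$-modules
$\calS^p=Z^p\otimes_RD$ with differential
\[
\delta(\omega\otimes Q)=\de\omega\otimes Q+
\sum_i(\de x_i\wedge\omega)\otimes\del_iQ.
\]
It is a subcomplex of the de Rham complex of $D$, because $Z^\bullet$ is
stable under $\de$ and under each $\de x_i\wedge$. Filter it by
$F_j\calS^p=Z^p\otimes F_{j+p-4}D$, where $F_\bullet D$ is the order
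filtration. The graded complex is $C_g^\bullet$. By (1), $\calS^\bullet$ is
therefore exact in degrees less than $4$, and the symbols of
$\delta(\calS^3)$ are exactly the homogeneous elements of $\calL_g$.

Let $Q\mapsto Q^t$ be the anti-automorphism of $D$ that fixes $x_i$ and
negates $\del_i$. For $\theta\in\Der_0(g)$ we have
\[
\delta(\iota_\theta\de x\otimes1)=\de x\otimes(\dv\theta+\theta)
=-\de x\otimes\theta^t.
\]
Thus $H^4(\calS^\bullet)$ is the transpose of $D/D\cdot\Der_0(g)$, and
$\gr(D\cdot\Der_0(g))=\calL_g$.

Put $K=\ann_D(g^s)/D\cdot\Der_0(g)$. Its graded module $\calG_g/\calL_g$ is
killed by $\m$ in view of (1). So $K$ is $\m$-torsion, and it suffices to
show that $H^0_\m(H^4(\calS^\bullet))=0$ for the right $R$-module structure.

On $Z^p\otimes_RD$, left and right multiplication by a monomial $h\in R$
commute, and their difference is locally nilpotent. Hence inverting $h$ on
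the right produces $Z^p[h^{-1}]\otimes_RD$. Since $D$ is free over $R$, the
\v Cech complex gives
\[
H^i_\m(\calS^p)=H^i_\m(Z^p)\otimes_RD,
\]
and $\delta$ acts on these modules by the same formula as before. So
Lemma~\ref{lem-chase} applies to $\calS^\bullet$, and we are left to show
that $\delta$ is injective on $H^2_\m(Z^2)\otimes_RD\cong D/\m D$. This
right $D$-module is simple, and
$\delta(\gamma\otimes1)=\de\gamma\otimes1\neq0$. Hence $K=0$, which
proves (2).
\end{proof}

\subsection{The bracelet and its generic extensions}

Forms and vector fields are graded by the eigenvalues of the Lie derivative
along $E$. We take two facts from \cite[Example~5.7]{W}: the module
$\Der_0(g_0)$ is generated by four derivations with cubic coefficients, and
$\pdim\Omega^1(\log g_0)=2$.

\begin{lem}\label{lem-bracelet}
The module $H^2_\m(\Omega^1(\log g_0))$ is spanned over $\CC$ by one nonzero
class $\kappa$, of degree $-3$. For all $i$ one has
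$\de x_i\wedge\kappa=0$ in $H^2_\m(\Omega^2(\log g_0))$.
\end{lem}

\begin{proof}
The four generators of $\Der_0(g_0)$ have degree $2$. Their module of
relations is reflexive of rank one, and hence free. So there is a resolution
\[
0\to R(-e)\to R(-2)^4\to\Der_0(g_0)\to0.
\]
The module of all logarithmic vector fields is $R\cdot E\oplus\Der_0(g_0)$.
The reflexive hull of its top exterior power is generated by
$g_0\,\del_1\wedge\cdots\wedge\del_4$, which has degree $5$. Thus $8-e=5$
and $e=3$. The first map is therefore given by four linear forms. Let $J$ be
the ideal that they generate.

Logarithmic one-forms are dual to logarithmic vector fields \cite{Saito}.
Dualizing the resolution, we obtain
\[
H^2_\m(\Omega^1(\log g_0))\cong H^0_\m(R/J)(3).
\]
The left side is nonzero because $\Omega^1(\log g_0)$ has depth two. Hence
$J=\m$, and the first claim follows.

The resolution also shows that $H^2_\m(Z^3_{g_0})=0$. By \eqref{eq-split},
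$H^2_\m(\Omega^2(\log g_0))$ is then spanned by
$\frac{\de g_0}{g_0}\wedge\kappa$, which has degree $-3$. The classes
$\de x_i\wedge\kappa$ have degree $-2$, so they vanish.
\end{proof}

We now say what is meant by ``generic'' in Theorem~\ref{thm-arr}. Put
$g_j=g_{j-1}\ell_j$. We require that $\Var(\ell_j)$ contain no flat of
$g_{j-1}$ of positive dimension.

\begin{lem}\label{lem-extend}
For $j\geq1$, the module $H^2_\m(\Omega^1(\log g_j))$ is one-dimensional and
spanned by the image of $\kappa$. In $H^2_\m(\Omega^2(\log g_j))$, the class
$\de\kappa$ is not a scalar multiple of $\frac{\de g_j}{g_j}\wedge\kappa$.
\end{lem}

\begin{proof}
Write $h=g_{j-1}$, $\ell=\ell_j$, $g=h\ell$, and $H=\Var(\ell)\cap U$. By
Lemma~\ref{lem-bracelet} and induction, $H^1(U,\Omega^1(\log h))$ is
one-dimensional and spanned by $\kappa$. Let $\Omega^p_H(\log h)$ be the
sheaf of logarithmic forms of the restricted arrangement on $H$.

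At a point of $H$, the smallest flat of $h$ through the point is transversal
to $H$. So, near this point, $\Var(h)$ is a cylinder over its intersection
with $H$, and $\ell$ is a coordinate along the rulings. In such a chart, a
form is logarithmic along $h$ exactly if it is of the shape
$\alpha+\de\ell\wedge\beta$. It is logarithmic along $g$ exactly if it is of
the shape $\alpha+\frac{\de\ell}\ell\wedge\beta$. In both cases $\alpha$ and
$\beta$ are $\calO_U$-linear combinations of logarithmic forms pulled back
from $H$. This yields exact sequences of sheaves on $U$,
\begin{gather}
0\to\Omega^p(\log h)\to\Omega^p(\log g)\xrightarrow{\ \res\ }
\Omega^{p-1}_H(\log h)\to0,\label{eq-res}\\
0\to\calO_H\cdot\de\ell\to\Omega^1(\log h)\otimes\calO_H\to
\Omega^1_H(\log h)\to0.\label{eq-conormal}
\end{gather}

Since $H\cong\CC^3\minus\{0\}$, we have $H^0(H,\calO_H)=R/(\ell)$ and
$H^1(H,\calO_H)=0$. For $p=1$ the residue map is surjective on global
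sections, because $\res(\de\ell/\ell)=1$. So \eqref{eq-res} gives an
isomorphism $H^1(U,\Omega^1(\log h))\to H^1(U,\Omega^1(\log g))$. This is
the first claim.

Multiplication by $\ell$ is zero on $H^1(U,\Omega^1(\log h))$. Hence
$\kappa$ has nonzero image in $H^1(H,\Omega^1(\log h)\otimes\calO_H)$. By
\eqref{eq-conormal} and the vanishing of $H^1(H,\calO_H)$, the restriction
$\kappa|_H\in H^1(H,\Omega^1_H(\log h))$ is nonzero as well.

Suppose that $\de\kappa=c\,\frac{\de g}g\wedge\kappa$ for some $c\in\CC$.
The class $\iota_E\kappa$ lies in $H^1(U,\calO_U)=0$. Contracting with $E$
and using Cartan's formula therefore gives $-3\kappa=c\deg(g)\,\kappa$. So
$c\neq0$. On the other hand, $\de\kappa$ and $\frac{\de h}h\wedge\kappa$
come from $H^1(U,\Omega^2(\log h))$, so they have zero residue. Thus
\[
0=\res(\de\kappa)=c\,\res\Big(\frac{\de\ell}\ell\wedge\kappa\Big)
=c\,\kappa|_H,
\]
a contradiction.
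\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-arr}]
Let $g=g_m$, at first with any $m\geq0$, and put $\gamma=\de g\wedge\kappa$.
Since $Z^1_g$ is free, \eqref{eq-split} with $p=1$ shows that
$H^2_\m(Z^2_g)$ is one-dimensional and spanned by $\gamma$. By
Lemma~\ref{lem-bracelet}, $\de x_i\wedge\gamma=0$ for all $i$. So
Proposition~\ref{prp-criterion} gives
\begin{equation}\label{eq-torsion}
\calP_{g_m}/\calL_{g_m}\cong S/\m S\qquad\text{for all $m\geq0$}.
\end{equation}

Now let $m\geq1$. By \eqref{eq-split} with $p=2$, the kernel of
\[
\de g\wedge\colon H^2_\m(\Omega^2(\log g))\to H^2_\m(Z^3_g)
\]
is spanned by $\frac{\de g}g\wedge\kappa$. Lemma~\ref{lem-extend} then shows
that $\de\gamma=-\de g\wedge\de\kappa$ is nonzero. By
Proposition~\ref{prp-criterion}, $\ann_D(g^s)$ is generated by derivations
and $\calG_g=\calL_g$. Together with \eqref{eq-torsion}, this proves (2).

The arrangement is not tame, since $H^2_\m(\Omega^1(\log g))\neq0$ forces
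$\pdim\Omega^1(\log g)=2$. Finally, $\calG_g$ and $\calP_g$ differ at the
origin. So the last assertion follows from Lemma~\ref{lem-basic} and
Remark~\ref{rmk-param}.
\end{proof}

\section{Exactness and Cohen--Macaulayness}

We prove the three parts of Theorem~\ref{thm-complex} in turn.

\subsection{A threefold}

Let $f=x^5+y^5+w_1x^2y^3+w_2x^3y^2$. Its critical locus is the plane defined
by $\mathfrak p=(x,y)$. As this has codimension two, $Z^1=R\cdot\de f$.

We first show that every $\theta\in\Der_0(f)$ has all its coefficients in
$\mathfrak p$. We may assume that $\theta$ is homogeneous for the weight in
$x,y$. If its weight is positive, there is nothing to show. If its weight is
$-1$, it gives a $\CC[w_1,w_2]$-linear relation between $f_x$ and $f_y$. If
its weight is $0$, it gives such a relation between
\[
xf_x,\quad yf_x,\quad xf_y,\quad yf_y,\quad f_{w_1},\quad f_{w_2}.
\]
At $w_1=w_2=0$, each of these two lists specializes to nonzero multiples of
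distinct monomials. So both lists are independent over $\CC[w_1,w_2]$, and
$\theta=0$ in either case.

For $\omega\in Z^2$ and $\theta\in\Der_0(f)$, the form $\iota_\theta\omega$
lies in $Z^1$. Write $\iota_\theta\omega=\langle\omega,\theta\rangle\,\de f$.
The resulting map $Z^2\to\Hom_R(\Der_0(f),R)$ is an isomorphism wherever
$\de f\neq0$. Both modules are reflexive, so it is an isomorphism
everywhere.

Now localize at $\mathfrak p$. The ring $R_{\mathfrak p}$ is regular of
dimension two, so all $Z^p_{\mathfrak p}$ are free. If $z$ is one of the
four coordinates, then
$\langle\de z\wedge\de f,\theta\rangle=\theta\bullet z\in\mathfrak p$ for
every $\theta\in\Der_0(f)$. It follows that
$\de z\wedge\de f\in\mathfrak pZ^2_{\mathfrak p}$, and so
\begin{equation}\label{eq-nonsplit}
\lambda\wedge\de f\in\mathfrak pZ^2_{\mathfrak p}[\xi].
\end{equation}

Suppose that $C_f^\bullet$ is a resolution. Then the cokernel of
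$Z^1_{\mathfrak p}[\xi]\to Z^2_{\mathfrak p}[\xi]$ is the kernel of
$Z^3_{\mathfrak p}[\xi]\to Z^4_{\mathfrak p}[\xi]$. In each $\xi$-degree it
is a second syzygy over $R_{\mathfrak p}$, and hence free. So the first map
is split injective over $R_{\mathfrak p}$. This contradicts
\eqref{eq-nonsplit} and proves part (1).\qed

\subsection{A product of arrangements}

For a reduced homogeneous $h$ in $n$ variables, let
$\tilde C^\bullet_h=(\Omega^\bullet(\log h)[\xi],\lambda\wedge)$. From
\eqref{eq-split} we obtain exact sequences
\begin{equation}\label{eq-les}
H^p(C_h^\bullet)\to H^p(\tilde C_h^\bullet)\to H^{p+1}(C_h^\bullet)\to
H^{p+1}(C_h^\bullet).
\end{equation}
We have $\lambda\wedge\iota_E\de x=(\sum x_i\xi_i)\,\de x$. So, for $p=n-1$,
the last map is multiplication by $\sum x_i\xi_i$ on $S/\calL_h$, up to a
nonzero scalar. For $h=g_0$ this map kills the nonzero submodule
$\calP_{g_0}/\calL_{g_0}$, by \eqref{eq-torsion}. Hence
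$H^3(\tilde C^\bullet_{g_0})\neq0$.

Let $h=g_0(x)$, $h'=g_0(x')$ and $f=hh'$. A form $\omega/f$ is logarithmic
along $f$ exactly if $h$ divides $\de h\wedge\omega$ and $h'$ divides
$\de h'\wedge\omega$. It follows that
\[
\Omega^\bullet(\log f)=\Omega^\bullet(\log h)\otimes_\CC
\Omega^\bullet(\log h'),\qquad
\tilde C_f^\bullet=\tilde C_h^\bullet\otimes_\CC\tilde C_{h'}^\bullet.
\]
By the K\"unneth formula, $H^6(\tilde C_f^\bullet)\neq0$. Then
\eqref{eq-les} shows that $H^6(C_f^\bullet)$ or $H^7(C_f^\bullet)$ is
nonzero. As $n=8$, this proves part (2).\qed

\subsection{A cubic with finitely many orbits}

Let $V=\CC^{11}$ be the space of triples $x=(u,W,v)$, where $u$ is a row of
length $2$, $W$ is a $2\times3$ matrix, and $v$ is a column of length $3$.
Then $f=uWv$. The space $V$ parametrizes representations of an equioriented
quiver of type $A_4$, and the group
$G=\GL_1\times\GL_2\times\GL_3\times\GL_1$ acts on it by base change. An
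orbit is determined by the ranks of $u,W,v,uW,Wv$ and $uWv$. In particular
there are finitely many orbits, compare \cite{Gabriel}. The same description
applies to the dual space $V^*$. We write its points as $\xi=(u',W',v')$,
and we put $f'=u'W'v'$.

As $f$ is a semi-invariant, the Lie algebra of $G$ acts by logarithmic
vector fields. So $f$ is Saito-holonomic. At a critical point of $f$ all
products $u_iv_j$ vanish, and hence $u=0$ or $v=0$. One of the Euler fields
in $u$ and in $v$ then vanishes at the point. So $f$ is strongly
Euler-homogeneous.

Let $Y=\Var(\tilde\calL_f)\subseteq V\times V^*$. It is contained in
\[
Y_G=\{(x,\xi)\mid\langle\xi,Ax\rangle=0\text{ for all }
A\in\operatorname{Lie}(G)\}.
\]
Following Pyasetskii \cite{Pyasetskii}, we read $Y_G$ from the dual side. It
is the union of the conormal bundles of the finitely many orbits in $V^*$,
and each of these has dimension $11$.

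The eleven derivatives of $f$ are linearly independent, so every logarithmic
vector field vanishes at the origin. Hence $Y_0=\{0\}\times V^*$ is a
component of $Y$. Another component is $V\times\{0\}$.

Suppose that $S/\tilde\calL_f$ is Cohen--Macaulay. Since $Y$ is a cone, it
is then of pure dimension $11$. By Hartshorne's theorem \cite{Hartshorne},
it is connected in codimension one. So some component $Y_1\neq Y_0$ meets
$Y_0$ in dimension $10$. This component is the closure of the conormal
bundle of an orbit $O\subseteq V^*$, and
$Y_1\cap Y_0=\{0\}\times\overline O$. Thus $\overline O$ is a hypersurface.

The conditions $f'\neq0$ and $\rk W'=2$ define a single orbit, and the locus
$\rk W'\le1$ has codimension two. Therefore $\overline O$ is the irreducible
hypersurface $\Var(f')$. A general point of $Y_1$ is then a pair $(x,\xi)$
in which $\xi$ is general on $\Var(f')$ and $x$ is a nonzero multiple of
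$\de f'(\xi)$. Up to transposition and this scalar, its components are
\[
u=W'v',\qquad W=(u'_iv'_j)_{i,j},\qquad v=u'W'.
\]
So $u$ and $v$ are nonzero, and $W$ has rank one.

Since $u$ and $v$ are nonzero, $\de f(x)\neq0$. The logarithmic vector
fields $f_i\del_j-f_j\del_i$ then confine the fiber of $Y$ over $x$ to the
line $\CC\cdot\de f(x)$. Since $W$ has rank one, $x$ lies in a subvariety of
$V$ of dimension $9$. Hence $\dim Y_1\le10$. This contradiction proves
part (3).\qed

\end{document}
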